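# Exact Efficiency with Scalar Bids and a Uniform Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** A divisible resource is to be shared among agents with concave valuations. Each agent submits one real number, and all agents pay the same unit price. The best known mechanisms of this kind, due to Caragiannis, Fotakis and Skoulakis, have price of anarchy $1+\alpha/(1+2\sqrt\alpha)$ for a parameter $\alpha>0$. We remove the loss entirely. For every number of agents $n\ge2$, we give an explicit anonymous mechanism whose Nash equilibrium allocations are exactly the welfare-maximizing allocations. Every equilibrium raises at least $1/(1+\alpha)$ of the VCG revenue. The result extends to several resources and to packing constraints. We also prove the same revenue bound for the mechanism of Caragiannis et al., for which it was known only in special cases.

## 1. Introduction

### Model

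There are $n\ge2$ agents and one unit of a divisible resource. Let $\Delta=\{x\in\mathbb R_+^n:\sum_i x_i=1\}$. A *uniform-price scalar mechanism* is a map
$$(x,\lambda):B^n\to\Delta\times\mathbb R_+,$$
where $B\subseteq\mathbb R$ is an interval. At the bid profile $\theta$, agent $i$ receives $x_i(\theta)$ and pays $p_i(\theta)=\lambda(\theta)x_i(\theta)$. The price is thus uniform at every profile, in or out of equilibrium.

With $m$ resources, we run one copy of the mechanism for each resource, and agent $i$ receives a bundle $x_i\in[0,1]^m$. The classical problem is $m=1$. Valuations $v_i:[0,1]^m\to\mathbb R_+$ are continuous, concave and nondecreasing, with $v_i(0)=0$. They need not be differentiable. Utility is value minus payment.

An allocation is *optimal* if it maximizes $\sum_i v_i(x_i)$. *Equilibrium* means pure Nash equilibrium. The price of anarchy (PoA) is the worst ratio of optimal welfare to equilibrium welfare.

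Let $W_{-i}$ be the optimal welfare without agent $i$. At an optimum $o$, the VCG payment of $i$ is $W_{-i}-\sum_{j\ne i}v_j(o_j)$. The sum of these payments, $\mathrm{Rev}_{\rm VCG}$, does not depend on the choice of $o$.

### Previous results

Kelly's mechanism [K] has PoA $4/3$ [JT04]. Johari and Tsitsiklis [JT09] proved that this is optimal within a class of smooth single-price market-clearing mechanisms with concave payoffs.

Caragiannis, Fotakis and Skoulakis [CFS] went outside that class. Their *$\alpha$-proportional mechanism*, for $\alpha\in(0,1]$, is
$$x_i=\frac{\theta_i^{1/\alpha}}{\sum_j\theta_j^{1/\alpha}},\qquad \lambda=\Big(\sum_j\theta_j^{1/\alpha}\Big)^{\alpha}.$$
Their main theorem is that its PoA equals
$$\frac{(1+\sqrt\alpha)^2}{1+2\sqrt\alpha}=1+\frac{\alpha}{1+2\sqrt\alpha}.$$
To my knowledge, this is the best previous guarantee for uniform-price scalar mechanisms. It exceeds $1$ for every $\alpha$. It approaches $1$ only as the mechanism degenerates to a first-price auction, which is itself inefficient.

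They also prove that the revenue is at least $\mathrm{Rev}_{\rm VCG}/(1+\alpha)$ in three cases: linear valuations, identical valuations, and $n=2$.

Exact efficiency was known when one of the two requirements is dropped. With scalar bids and *non-uniform* prices, it is achieved under conditions on the valuations in [MB, YH, JT09]. With messages that contain both a demand and a price, it is achieved in, for example, [H, SA].

### New results

Fix any $\alpha\in(0,1]$.

**Theorem 1 (main theorem).** For every $n\ge2$ there is an explicit uniform-price scalar mechanism with $B=\mathbb R$ such that, for every $m\ge1$ and every valuation profile:

1. Every equilibrium allocation is optimal. That is, **the price of anarchy is exactly $1$**.
2. Every optimal allocation is an equilibrium allocation. In particular, an equilibrium exists.
3. Every equilibrium has revenue at least $\mathrm{Rev}_{\rm VCG}/(1+\alpha)$.

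The mechanism is anonymous, and a zero bid never pays anything. The map $(x,\lambda)$ is locally Lipschitz except at the origin when $n\ge3$, and except at four points when $n=2$.

The Lipschitz property matters. Without a regularity condition, one could encode a demand and a price in a single bid, by interleaving digits or by using a space-filling curve. Kelly's mechanism is also singular at the origin.

Theorem 1 covers packing polytopes, a direction raised in [CFS]. Suppose agents have continuous, concave, nondecreasing utilities $u_i(q_i)$, subject to $q\ge0$ and $Aq\le\mathbf 1$, where $A\ge0$ has no zero column. Treat each row as a resource, with one bid per agent and row, and set $q_i=\min_{r:A_{ri}>0}x_{ir}/A_{ri}$. Every allocation gives a feasible $q$, and every feasible $q$ is coordinatewise at most one of this form. So equilibria exist, and all of them maximize $\sum_i u_i(q_i)$.

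The core of the construction keeps the allocation rule of [CFS] and changes only the price. The **product-price mechanism** has bids $\theta\in\mathbb R_+^n$ and
$$x_i=\frac{\theta_i^{1/\alpha}}{\sum_j\theta_j^{1/\alpha}},\qquad \lambda=\Pi(\theta):=\frac{\prod_j\theta_j}{\big(\sum_j\theta_j^{1/\alpha}\big)^{\alpha}}. \tag{1}$$
At $\theta=0$ it splits the resource equally at price $\Pi(0)=0$. For $\alpha=1$ this is Kelly's allocation, priced at the product of the bids divided by their sum.

**Theorem 2.** Let $m=1$. Every equilibrium of the product-price mechanism is optimal and has revenue at least $\mathrm{Rev}_{\rm VCG}/(1+\alpha)$. If the valuations are strictly increasing, every optimum in which all shares are positive is an equilibrium allocation.

The mechanism of Theorem 1 extends (1) to negative bids, in order to handle zero shares and zero prices. Section 6 shows that no dual-pricing mechanism of the type studied in [CFS] can satisfy Theorem 1.

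Finally, we settle the general case of the revenue bound in [CFS].

**Theorem 3.** For $m=1$, every $n\ge2$ and all valuations, every equilibrium of the $\alpha$-proportional mechanism has revenue at least $\mathrm{Rev}_{\rm VCG}/(1+\alpha)$. The constant is tight.

## 2. A criterion for exact efficiency

A vector $\mu\in\mathbb R_+^m$ *supports* an allocation $x$ if
$$v_i(y)-v_i(x_i)\le\mu\cdot(y-x_i)\quad\text{for all } i \text{ and all } y\in[0,1]^m. \tag{2}$$
The first two lemmas are standard.

**Lemma 4.** An allocation $x$ is optimal if and only if some $\mu$ supports it. In that case the VCG payment of $i$ at $x$ is at most $\mu\cdot x_i$, so $\mathrm{Rev}_{\rm VCG}\le\sum_r\mu_r$.

*Proof.* Summing (2) over the agents shows that a supported allocation is optimal.

Conversely, by monotonicity an optimum stays optimal under the relaxed constraints $\sum_i x_{ir}\le1$. These satisfy Slater's condition, and a vector of Lagrange multipliers for them satisfies (2).

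For any allocation $y$ among the agents other than $i$, (2) gives
$$\sum_{j\ne i}\big(v_j(y_j)-v_j(x_j)\big)\le\mu\cdot\sum_{j\ne i}(y_j-x_j)=\mu\cdot x_i.$$
This bounds the VCG payment. ∎

**Lemma 5.** Let $v$ be concave on $[0,1]^m$. Suppose $z$ locally maximizes $v-P$ on $[0,1]^m$ and $P$ is differentiable at $z$. Then $v(y)-v(z)\le\nabla P(z)\cdot(y-z)$ for all $y\in[0,1]^m$.

*Proof.* For small $\varepsilon>0$,
$$\varepsilon\big(v(y)-v(z)\big)\le v(z+\varepsilon(y-z))-v(z)\le P(z+\varepsilon(y-z))-P(z).$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. ∎

The next definitions concern one copy of a mechanism and do not involve valuations. Fix a profile $\theta$ and a number $\mu\ge0$.

- A $C^1$ function $P:[0,1]\to\mathbb R$ is an **offer** to $i$ if, for every $y\in(0,1)$, some bid against $\theta_{-i}$ gives $i$ a share of at least $y$ for a payment of at most $P(y)$.
- The profile is **dominated** if some agent $i$ has an offer with $P(x_i(\theta))<p_i(\theta)$.
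- It is **certified at $\mu$** if every agent $i$ has an offer with $P_i(x_i(\theta))=p_i(\theta)$ and $P_i'(x_i(\theta))=\mu$.
- It is **$\mu$-stable** if, for every $i$ and every profile $\theta'=(\theta_i',\theta_{-i})$,
$$p_i(\theta')-p_i(\theta)\ge\mu\big(x_i(\theta')-x_i(\theta)\big).$$

**Lemma 6.** Let $\theta^1,\dots,\theta^m$ be the bid profiles on the $m$ resources, and let $x$ be the resulting allocation.

(a) In an equilibrium, no $\theta^r$ is dominated.

(b) In an equilibrium, if each $\theta^r$ is certified at $\mu_r$, then $\mu$ supports $x$.

(c) If each $\theta^r$ is $\mu_r$-stable and $\mu$ supports $x$, then the bids form an equilibrium.

*Proof.* (a) Suppose $i$ has an offer $P$ on resource $r$ with $P(x_{ir})<p_i(\theta^r)$. She changes only her bid on $r$, using the offer at some $y\in(0,1)$ close to $x_{ir}$. Since $v_i$ is continuous and nondecreasing, she strictly gains.

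(b) Let $P_{ir}$ be the certifying offers, and put $P_i(y)=\sum_rP_{ir}(y_r)$. For each $y\in(0,1)^m$, agent $i$ can secure utility at least $v_i(y)-P_i(y)$. Her equilibrium utility is $v_i(x_i)-P_i(x_i)$. By continuity, $x_i$ maximizes $v_i-P_i$ on the closed cube. Since $\nabla P_i(x_i)=\mu$, Lemma 5 gives (2).

(c) A deviation that gives $i$ the bundle $y$ changes her value by at most $\mu\cdot(y-x_i)$. It changes her payment by at least that amount. ∎

To prove statements 1–3 of Theorem 1, it therefore suffices to establish two properties.

> **(A)** Every profile $\theta$ is dominated, or is certified at some $\mu\le(1+\alpha)\lambda(\theta)$.
>
> **(B)** For every $z\in\Delta$ and $\mu\ge0$, some $\mu$-stable profile has allocation $z$.

Indeed, by (A) and Lemma 6(a,b), every equilibrium allocation is supported by a vector $\mu$ with $\mu_r\le(1+\alpha)\lambda(\theta^r)$. The revenue is $\sum_r\lambda(\theta^r)$, so Lemma 4 gives statements 1 and 3. Statement 2 follows from Lemma 4, (B) and Lemma 6(c).

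## 3. The product price

Equalizing the agents' marginal payments is the principle behind the non-uniform mechanisms of [MB, YH]. The product price equalizes marginal payments and unit prices at the same time.

Put $Q_i=\prod_{j\ne i}\theta_j$, which does not depend on $i$'s bid. For $\theta\neq0$ we have $x_i^\alpha=\theta_i/(\sum_j\theta_j^{1/\alpha})^\alpha$. Hence (1) gives
$$\lambda=Q_i\,x_i^{\alpha}\quad\text{and}\quad p_i=Q_i\,x_i^{1+\alpha}\qquad\text{for every } i. \tag{3}$$
These identities also hold at $\theta=0$.

**Lemma 7.** In the product-price mechanism, $Q_iy^{1+\alpha}$ is an offer to $i$, realized by positive bids. Every profile is certified at $\mu=(1+\alpha)\lambda$ and is $\mu$-stable. If $z\in\Delta$ has positive coordinates and $\mu>0$, some positive profile has $x=z$ and $(1+\alpha)\lambda=\mu$.

*Proof.* If $\theta_{-i}\ne0$, positive bids give $i$ every share in $(0,1)$. If $\theta_{-i}=0$, a positive bid gives her the whole resource for free. So by (3), $P_i(y)=Q_iy^{1+\alpha}$ is an offer. It satisfies $P_i(x_i)=p_i$ and
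$$P_i'(x_i)=(1+\alpha)Q_ix_i^\alpha=(1+\alpha)\lambda.$$
This proves certification. Every bid of $i$ gives a share and a payment on the graph of the convex function $P_i$, which proves stability.

Finally, the bids $\theta_i=c\,z_i^\alpha$ give $x=z$ and $\lambda=c^{n-1}\prod_iz_i^\alpha$. This price takes every positive value as $c>0$ varies. ∎

*Proof of Theorem 2.* Optimality and the revenue bound follow from Lemmas 7, 6(b) and 4. Now suppose the valuations are strictly increasing and $z$ is an optimum with positive shares. Then $z_1<1$, so (2) forces any supporting price to be positive. Lemmas 7 and 6(c) give an equilibrium with allocation $z$. ∎

In (1), a zero share forces a zero price. So the product-price mechanism can fail to have an equilibrium when the optimum excludes an agent. The next two sections add the missing equilibria without creating inefficient ones.

## 4. Proof of Theorem 1 for $n\ge3$

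An agent who is to receive nothing does not need her bid to encode a share, so she can use it to announce the price. The other agents' bids encode both their shares and that price. The price can then be recovered from any $n-1$ bids, so no single agent can lower it. Facing each agent with a price set by the others is a classical device [H].

### The mechanism

Write $u^+=\max\{u,0\}$. For $\theta\in\mathbb R^n$, put $a_i=\theta_i^+$ and $b_i=(-\theta_i)^+$.

For $c\in\mathbb R_+^{n-1}$, define the price decoder
$$\rho(c)=\Big(\min\big\{\min c-1,\ \max\{M(c),D(c)\}\big\}\Big)^+,$$
where
$$M(c)=\frac{\sum_kc_k-1}{n-1}-3,\qquad D(c)=2\max c-\min c-5.$$

Let $h(b)$ be the Euclidean projection of $b$ onto $\Delta$. Thus $h_i(b)=(b_i-\tau)^+$, where $\tau$ is the unique number that makes these coordinates sum to $1$. Put
$$g_i(b)=\min\Big\{\sum_{j\ne i}b_j,\ \ h_i(b)+\big(1-\min_{j\ne i}b_j\big)^+\Big\}.$$

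The mechanism is
$$w_i=a_i^{1/\alpha}+g_i(b),\qquad x_i=\frac{w_i}{\sum_jw_j},\qquad \lambda=\Pi(a)+\max_k\rho(b_{-k}). \tag{4}$$
At $\theta=0$ it splits the resource equally at price $0$.

### Basic facts

**(F1)** If $\min c\le1$, then $\rho(c)=0$. This is immediate.

**(F2)** If $b_{-i}=0$, then $g_i(b)=0$. This is also immediate.

**(F3)** If $b_i=0$ and $\rho(b_{-i})>0$, then $g_i(b)=0$.

By (F1), $b_j>1$ for all $j\ne i$, so $(1-\min_{j\ne i}b_j)^+=0$. Also, $h_j(b)\le1$ gives $\tau\ge b_j-1>0$, so $h_i(b)=0$.

**(F4)** If $b\ne0$, then $g(b)\ne0$.

If $b$ has at least two positive coordinates, every sum $\sum_{j\ne i}b_j$ is positive. Then $g_i>0$ whenever $h_i>0$. If $b_k$ is the only positive coordinate, take $i\ne k$. Since $n\ge3$, we have $\min_{j\ne i}b_j=0$, so $g_i\ge\min\{b_k,1\}>0$.

By (F4), $\sum_jw_j>0$ whenever $\theta\ne0$, so (4) is well defined. By (F1) and (F2), it agrees with (1) on $\mathbb R_+^n$. It is symmetric in the agents.

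The maps $\rho$, $h$ and $g$ are Lipschitz. The map $\Pi$ is locally Lipschitz away from $0$ and homogeneous of degree $n-1\ge1$, so it is locally Lipschitz on all of $\mathbb R_+^n$. Hence $(x,\lambda)$ is locally Lipschitz away from the origin.

If $\theta_i=0$, then $\Pi(a)=0$, and $\lambda=\rho(b_{-i})$ by (F1). If this price is positive, then $x_i=0$ by (F3). So a zero bid pays nothing.

### Property (A)

If all bids are positive, the offers of Lemma 7 certify the profile at $(1+\alpha)\lambda$. Suppose instead that some bid is nonpositive. We show that the profile is certified at $\mu=\lambda:=\lambda(\theta)$. Fix an agent $i$.

*Case 1: $\theta_j\le0$ for some $j\ne i$.* Let $i$ deviate to a bid $t>0$. The new negative part is $b'=(0,b_{-i})$, which does not depend on $t$. The product term vanishes because $a_j=0$. By (F1), the new price is $\rho(b_{-i})$, which is at most $\lambda$. Her share is
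$$\frac{t^{1/\alpha}+g_i(b')}{t^{1/\alpha}+G},\qquad\text{where } G=\sum_{k\ne i}a_k^{1/\alpha}+\sum_kg_k(b').$$

If $\rho(b_{-i})=0$, she gets shares arbitrarily close to $1$ for free by taking $t$ large. If $\rho(b_{-i})>0$, then $g_i(b')=0$ by (F3) and $G>0$ by (F4). She can then obtain exactly any share $y\in(0,1)$ at a unit price of at most $\lambda$.

Either way, $P_i(y)=\lambda y$ is an offer. At $x_i$ it has value $p_i$ and slope $\lambda$.

*Case 2: $\theta_j>0$ for all $j\ne i$.* Then $\theta_i\le0$, so $x_i=0$ by (F2). Since $n\ge3$, every $b_{-k}$ has a zero coordinate, so $\lambda=0$. By Lemma 7, positive bids give the offer $Q_iy^{1+\alpha}$. At $x_i=0$ it has value $0=p_i$ and slope $0=\lambda$.

This proves (A).

### Property (B)

Fix $z\in\Delta$ and $\mu\ge0$.

*Case 1: $\mu=0$.* Take $\theta=-b$ with $b_i=1+z_i$. Then $\tau=1$ and $g(b)=h(b)=z$, so $x=z$. Both $M$ and $D$ are negative on $[1,2]^{n-1}$, so $\lambda=0$. Payments are never negative, so the profile is $0$-stable.

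*Case 2: $\mu>0$ and all $z_i>0$.* Take the positive profile of Lemma 7. A negative deviation by $i$ gives her share $0$ and payment $0$ by (F2), just as a zero bid does. So the profile remains $\mu$-stable.

*Case 3: $\mu>0$ and $z_j=0$ for some $j$.* Fix one such $j$. Take $\theta=-b$ with
$$b_j=\mu+1,\qquad b_i=\mu+3+z_i\quad(i\ne j).$$
Then $\tau=\mu+3$ and $g(b)=h(b)=z$, so $x=z$. We claim that $\rho(b_{-k})=\mu$ for every $k$.

- Let $c=b_{-j}$. Then $M(c)=\mu$ and $D(c)\le2(\mu+4)-(\mu+3)-5=\mu$. Also $\min c-1>\mu$. So $\rho(c)=\mu$.
- Let $c=b_{-k}$ with $k\ne j$. Then $\min c-1=\mu$. Since $n\ge3$, we have $\max c\ge\mu+3$, and hence $D(c)\ge2(\mu+3)-(\mu+1)-5=\mu$. So $\rho(c)=\mu$.

Thus $\lambda=\mu$. After any deviation by an agent $k$, the price in (4) is still at least $\rho(b_{-k})=\mu$. So the profile is $\mu$-stable.

This proves (B), and Theorem 1 for $n\ge3$. ∎

## 5. Proof of Theorem 1 for $n=2$

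Write $\{i,j\}=\{1,2\}$. Call a bid *neutral* if it lies in $[-1,0]$, and a *claim* if it is below $-1$. Put $a_i=\theta_i^+$ and $t_i=(-\theta_i-1)^+$.

### The mechanism

**Region I: no claim, and at least one positive bid.** Apply (1) to $(a_1,a_2)$.

**Region II: both bids neutral.** Put $d_i=\min\{-\theta_i,1+\theta_i\}$. Set $\lambda=0$ and $x_i=d_j/(d_1+d_2)$. If $d_1=d_2=0$, split the resource equally.

**Region III: only $i$ claims.** Set $x_j=1-x_i$, with
$$x_i=\begin{cases}1,&a_j\le t_i,\\ (t_i/a_j)^{2/\alpha},&a_j>t_i,\end{cases}\qquad \lambda=\operatorname{median}\Big\{\frac{t_i}{1+\alpha},\,a_j,\,t_i\Big\}.$$

**Region IV: both claim.** Allocate to each $i$ in proportion to $(2t_i-t_j)^+$, and set
$$\lambda=\frac{\max\{t_1,t_2\}}{1+\alpha}+2\min\{t_1,t_2\}.$$

The mechanism is anonymous, and a zero bid pays nothing. Away from the four points of $\{-1,0\}^2$, each formula is locally Lipschitz up to the boundary of its region. The formulas agree on the common boundaries:

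| Regions | Boundary | $x_i$ | $\lambda$ |
|---|---|---|---|
| I, II | $\theta_i=0,\ -1<\theta_j<0$ | $1$ | $0$ |
| II, III | $\theta_i=-1,\ -1<\theta_j<0$ | $1$ | $0$ |
| I, III | $\theta_i=-1,\ \theta_j>0$ | $0$ | $0$ |
| III, IV | $\theta_i<-1,\ \theta_j=-1$ | $1$ | $t_i/(1+\alpha)$ |

So the mechanism is locally Lipschitz away from those four points.

### Two facts

**(G1)** If $j$ does not claim, then $a_jy^{1+\alpha}$ is an offer to $i$, and every bid of $i$ pays at least $a_jx_i^{1+\alpha}$.

The offer comes from Lemma 7. A bid that is not a claim pays exactly $a_jx_i^{1+\alpha}$. This follows from (3) in Region I, and both sides are zero in Region II. A claim with $t_i<a_j$ has $\lambda=t_i>t_i^2/a_j=a_jx_i^\alpha$. A claim with $t_i\ge a_j$ has $x_i=1$ and $\lambda\ge a_j$.

**(G2)** If $j$ claims, then $t_jy$ is an offer to $i$, and every bid of $i$ pays at least $t_jx_i$.

Bids $\theta_i>t_j$ give $i$ every share in $(0,1)$ at price $t_j$. Her other bids that are not claims give share $0$. A claim gives her a positive share only if $2t_i>t_j$, and then $\lambda\ge2\min\{t_1,t_2\}>t_j$.

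### Property (A)

In Regions I and II we have $\lambda=a_jx_i^\alpha$ for both agents. So the offers in (G1) certify the profile at $(1+\alpha)\lambda$.

In Region IV, choose $i$ with $t_i\ge t_j$. Then $x_i>0$ and $\lambda>t_j$, so the profile is dominated by (G2).

In Region III, with $i$ claiming, there are three cases.

- If $a_j>t_i$, then $x_i>0$ and $\lambda=t_i>a_jx_i^\alpha$. The profile is dominated by (G1).
- If $a_j<t_i/(1+\alpha)$, then $x_i=1$ and $\lambda>a_j$. The profile is again dominated by (G1).
- Otherwise $x_i=1$ and $\lambda=a_j$. Put $\mu=(1+\alpha)a_j$, so that $\mu\ge t_i$. Agent $i$'s offer $a_jy^{1+\alpha}$ has value $p_i$ and slope $\mu$ at $1$. By (G2), $t_iy$ is an offer to $j$, and hence so is $\mu y$. This has value $0$ and slope $\mu$ at $x_j=0$. The profile is certified at $\mu=(1+\alpha)\lambda$.

### Property (B)

If $\mu=0$, take $\theta_1=-z_2/2$ and $\theta_2=-z_1/2$. Then $x=z$ and $\lambda=0$, so the profile is $0$-stable.

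If $\mu>0$ and $z_1,z_2>0$, take the positive profile of Lemma 7. It is $\mu$-stable by (G1) and the convexity of $y^{1+\alpha}$.

If $\mu>0$ and $z_i=1$, take $\theta_i=-1-\mu$ and $\theta_j=\mu/(1+\alpha)$. Then $x_i=1$ and $p_i=a_j$. By (G1), a deviation by $i$ to share $y$ costs at least $a_jy^{1+\alpha}\ge a_j+\mu(y-1)$. By (G2), a deviation by $j$ to share $y$ costs at least $\mu y$. So the profile is $\mu$-stable.

This completes the proof of Theorem 1. ∎

## 6. Two limitations on any such mechanism

In our mechanism, an agent who receives nothing can affect the price. Also, the equilibrium price can be below the agents' common marginal value. The next two propositions explain these features. In both, $m=1$.

**Proposition 8.** Consider a uniform-price scalar mechanism with $B=[0,\infty)$ that is continuous away from the origin and gives no agent the whole resource at the origin. Suppose that:

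(i) A zero bid pays nothing. Against $\theta_{-i}\ne0$, a zero bid gets share $0$ and some bid gets a positive share.

(ii) With $\theta_{-i}$ fixed, the price is constant over the bids that give $i$ share $0$.

(iii) With $\theta_{-i}$ fixed, the price is strictly increasing over the positive bids that give $i$ a positive share.

Then for $v_1(y)=y$ and $v_j(y)=y-y^2/4$ ($j\ge2$), no equilibrium is optimal.

These hypotheses hold for the dual-pricing framework of [CFS] with any strictly concave proxy function $f$ that has a positive derivative on $(0,\infty)$. So changing the proxy function cannot give Theorem 1.

*Proof.* The unique optimum gives everything to agent 1. Suppose an equilibrium $\theta$ does so at price $\lambda$. Then $\theta\ne0$, and so $\theta_1>0$ by (i).

The bids that give agent 2 share $0$ form a nonempty closed proper subset of $[0,\infty)$. By (ii) and continuity, bids just outside this set give her arbitrarily small positive shares at prices arbitrarily close to $\lambda$. Such a bid would be profitable if $\lambda<1$. Hence $\lambda\ge1$.

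Agent 1 can secure nonnegative utility by bidding zero. So $\lambda=1$, and her utility is $0$. If she lowers her bid slightly, she keeps a positive share, and by (iii) the price drops below $1$. This is profitable, a contradiction. ∎

The next argument is a dimension count in the spirit of Reichelstein and Reiter [RR]. It shows that the ratio $1+\alpha$ between marginal value and price, which can be made arbitrarily close to $1$, cannot be made identically $1$.

**Proposition 9.** Let a uniform-price scalar mechanism be locally Lipschitz outside a finite set. For almost every $(z,\mu)\in\Delta\times(0,\infty)$, no profile of differentiable valuations with $v_i'(z_i)=\mu$ for all $i$ has an equilibrium with allocation $z$ and price $\mu$.

*Proof.* Let $F=(x_1,\dots,x_{n-1},\lambda):B^n\to\mathbb R^n$. Let $N$ consist of the boundary points of $B^n$, the points where $F$ is not differentiable, and the points where its Jacobian determinant vanishes. By Rademacher's theorem and the area formula, $F(N)$ has measure zero.

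We may assume that all $z_i>0$. Suppose $\theta\notin N$ is an equilibrium as in the statement. Agent $i$'s first-order condition is
$$0=(\mu-\lambda)\,\partial_ix_i-z_i\,\partial_i\lambda=-z_i\,\partial_i\lambda.$$
So $\nabla\lambda(\theta)=0$ and the Jacobian determinant vanishes, a contradiction. Hence the outcome of every such equilibrium lies in $F(N)$. ∎

## 7. Proof of Theorem 3

Consider an equilibrium of the $\alpha$-proportional mechanism, with allocation $x$ and revenue $\lambda$.

A sole positive bidder would gain by lowering her bid, so that case cannot occur. If all bids are zero, each agent can get the whole resource for an arbitrarily small payment. Then $v_i(x_i)=v_i(1)$ for all $i$, and $\mathrm{Rev}_{\rm VCG}=0$. So assume that at least two bids are positive.

Put $S_i=\sum_{j\ne i}\theta_j^{1/\alpha}>0$. Agent $i$ can buy any share $y\in[0,1)$ for $y\,(S_i/(1-y))^\alpha$. The derivative of this cost at $x_i$ is
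$$\gamma_i=\lambda\Big(1+\frac{\alpha x_i}{1-x_i}\Big).$$
Lemma 5 gives the equilibrium condition of [CFS]:
$$v_i(y)-v_i(x_i)\le\gamma_i(y-x_i)\qquad\text{for all } y\in[0,1]. \tag{5}$$
Order the agents so that $x_1\ge x_2\ge\cdots\ge x_n$. Then $\gamma_1\ge\gamma_2\ge\cdots\ge\gamma_n\ge\lambda$.

Let $o$ be an optimum, supported by $\mu$. We claim that $\mu$ can be chosen with $\mu\le\gamma_1$. Suppose $\mu>\gamma_1$. By (2) and (5),
$$\mu(o_i-x_i)\le v_i(o_i)-v_i(x_i)\le\gamma_i(o_i-x_i).$$
So $o_i\le x_i$ for every $i$, and therefore $o=x$. Now both $\gamma_i$ and $\mu$ are supergradients of $v_i$ at $o_i$, and $\gamma_1$ lies between them. Hence $\gamma_1$ also supports $o$, which proves the claim.

By Lemma 4, the VCG payments of agents $2,\dots,n$ total at most $\mu(1-o_1)$. The VCG payment of agent 1 is
$$\Big[W_{-1}-\sum_{j\ge2}v_j(x_j)\Big]+\sum_{j\ge2}\big[v_j(x_j)-v_j(o_j)\big].$$
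By (5), the first term is at most $\gamma_2-\sum_{j\ge2}\gamma_jx_j$. By (2), the second is at most $\mu(o_1-x_1)$. Adding these bounds and using $\mu\le\gamma_1$,
$$\begin{aligned}
\mathrm{Rev}_{\rm VCG}&\le\gamma_1(1-x_1)+\gamma_2(1-x_2)-\sum_{j\ge3}\gamma_jx_j\\
&\le\lambda\big[(1-x_1+\alpha x_1)+(1-x_2+\alpha x_2)-(1-x_1-x_2)\big]\\
&=\lambda\big[1+\alpha(x_1+x_2)\big]\le(1+\alpha)\lambda .
\end{aligned}$$

For tightness, take two agents with $v_i(y)=y$, so that $\mathrm{Rev}_{\rm VCG}=1$. Equal bids with $\lambda=1/(1+\alpha)$ give $\gamma_1=\gamma_2=1$. They form an equilibrium because the cost functions are convex. ∎

## 8. Scope

Like the main theorem of [CFS], these results concern pure Nash equilibria. They make no claim about mixed equilibria or learning dynamics. In Theorem 1 the equilibrium allocation is unique whenever the optimum is, but the equilibrium bids need not be. The product-price mechanism is monotone in each agent's own bid, while its extension to negative bids is not. Whether Theorem 1 can be achieved by a monotone mechanism in which losing bids affect the price is left open.
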